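# Sharp Bounds for Model Checking Cognitive Trust in Stochastic Multiagent Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the verification problem for PRTL\*, the logic of probabilistic belief and cognitive trust of Huang, Kwiatkowska and Olejnik. They proved the problem undecidable and placed its bounded fragment between PSPACE and EXPTIME. We make both results sharp. Model checking is undecidable on one fixed system with three states, and decidable on all systems with two. Its degree of unsolvability, on that system and in general, is exactly the $\omega$-th hyperjump of the empty set. For a single agent the same holds with four states, when all that is hidden is one bit that never changes. The bounded fragment is PSPACE-complete, even with pro-attitude synthesis and unrestricted nesting. We also give tight bounds for its extension with unbounded until over almost-sure beliefs, and show that admitting any one further belief threshold makes this extension undecidable.

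## 1 Introduction

A person who decides to rely on an autonomous system acts on beliefs about goals and intentions that cannot be observed. Those beliefs change with experience, and they may concern the beliefs of others. Huang, Kwiatkowska and Olejnik [10] model such reasoning with *autonomous stochastic multiagent systems* (ASMAS). They specify it in PRTL\*, which adds operators for belief, pro-attitudes and trust to PCTL\*.

The main complexity result of [10] is that model checking PRTL\* is undecidable. The proof embeds an arbitrary probabilistic automaton in the system. It thus leaves hope for the small models typical of trust scenarios, such as a repeated game against a partner of one of two fixed types. For the bounded fragment, which [10] proposes as the basis of an implementation, the complexity was left between PSPACE and EXPTIME, even with belief nesting of constant depth.

Our contributions are the following.

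- We show that the least number of states at which model checking becomes undecidable is exactly three.
- We determine the degree of unsolvability of the problem, and show that a fixed three-state system attains it.
- We show that one agent learning one static bit attains it too, for every belief threshold strictly between 0 and 1.
- We prove that the bounded fragment is PSPACE-complete, with its nesting restrictions removed.
- We extend that fragment with unbounded until over qualitative beliefs and trust, and determine its complexity at each alternation depth.

Section 2 discusses earlier work and Section 3 recalls the framework. Section 4 treats the general problem, Section 5 treats decidable fragments, and Section 6 concludes. The main text gives proof ideas, and the appendices give full proofs.

## 2 Related Work

Van der Meyden and Patra [12] proved undecidability for probabilistic knowledge with perfect recall. Their proof, that of [10], and the recent one of Carelli and Finkbeiner [5] for a related logic all reduce from emptiness of probabilistic automata. Rote [15] proves that problem undecidable with seven states and four letters, which the reduction of [10] turns into systems with 28 states. These reductions give $\Sigma^0_1$-hardness with a very simple formula. We fix the system and vary the formula, so our results give no new bound for probabilistic automata.

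Comparing counts through products of probabilities is a familiar device; see Condon and Lipton [7]. We also use Minsky's two-counter simulation [14] and the connection between recurrence and $\Sigma^1_1$ of Harel, Pnueli and Stavi [8]. Chodil and Kučera [6] use recurrence to show that PCTL *satisfiability* is highly undecidable.

On the decidable side, Huang, Luo and van der Meyden [11] treat temporal operators of finite reach. A PSPACE case for limit-sure knowledge appears in [9], and [5] has a decidable qualitative fragment. For non-probabilistic knowledge, van der Meyden and Shilov [13] use an iterated subset construction, and Bozzelli, Maubert and Murano [4] give the exact complexity by alternation depth. Section 5.2 combines this construction with the parallel algorithm of Baier et al. [1]. Our space bounds use the simulation of circuit depth by space, due to Borodin [3].

## 3 Stochastic Multiagent Systems, Beliefs and Trust

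We recall the framework of [10] under its Deterministic Behaviour Assumption, which its verification problem also assumes.

**Systems.** An ASMAS has a finite labelled state set $S$, a rational initial distribution $\mu_0$, a rational stochastic matrix $T$, and an observation function $obs_A$ for each agent $A$. There is a *temporal move* from $s$ to $s'$ when $T(s,s')>0$.

Each agent $B$ also has two sets of *cognitive moves* at each state: its legal goal changes and its legal intention changes. Every other agent has a rational *preference* distribution on each such set that is nonempty. All data are listed explicitly, and an ordered pair of states determines at most one move. A *chain* is an ASMAS without cognitive moves.

A *history* is a finite path starting in the support of $\mu_0$. We write $\rho\sim_A\rho'$ if two histories give $A$ the same sequence of observations. As in [10], agents can distinguish types of moves. In particular, if $\rho\sim_A\rho'$ and $\rho$ is purely temporal, then so is $\rho'$.

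**Beliefs.** Agent $A$ gives a temporal move the weight $T(s,s')$, its own cognitive moves the weight 1, and other cognitive moves their preference values. Let $W_A(\rho)$ be the initial probability of $\rho$ times the weights of its moves, and put
$$E_A[f](\rho)=\frac{\sum_{\rho'\sim_A\rho}W_A(\rho')f(\rho')}{\sum_{\rho'\sim_A\rho}W_A(\rho')}.$$
In degenerate cases we take $0/0=0$, $\max\emptyset=0$ and $\min\emptyset=1$.

**Definition 1.** The formulas of PRTL\* are given by
$$\begin{aligned}
\phi&::=p\mid\neg\phi\mid\phi\lor\phi\mid\forall\psi\mid \mathtt P^{\bowtie q}\psi\mid\mathbb G_A\phi\mid\mathbb I_A\phi\mid\mathbb C_A\phi\mid\mathbb B_A^{\bowtie q}\psi\mid\mathbb{CT}_{A,B}^{\bowtie q}\psi\mid\mathbb{DT}_{A,B}^{\bowtie q}\psi,\\
\psi&::=\phi\mid\neg\psi\mid\psi\lor\psi\mid\bigcirc\psi\mid\psi\,\mathcal U\,\psi,
\end{aligned}$$
where ${\bowtie}\in\{<,\le,>,\ge\}$ and $q\in[0,1]$ is rational.

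State formulas are evaluated at histories. The operators $\forall$ and $\mathtt P$ range over temporal continuations, along which state subformulas are evaluated at the extended history. We write $\Pr_\rho(\psi)$ for the probability that a continuation of $\rho$ satisfies $\psi$. The other operators are interpreted as follows.

- $\mathbb G_A\phi$ and $\mathbb I_A\phi$ require $\phi$ after every *possible* goal change and intention change of $A$, respectively. $\mathbb C_A\phi$ requires $\phi$ after some legal intention change.
- $\mathbb B_A^{\bowtie q}\psi$ holds at $\rho$ if $E_A[f](\rho)\bowtie q$, where $f(\rho')=\Pr_{\rho'}(\psi)$.
- For ${\bowtie}\in\{>,\ge\}$, competence trust $\mathbb{CT}$ uses instead $f(\rho')=\max_e\Pr_{\rho'e}(\psi)$ over the legal intention changes $e$ of $B$. Disposition trust $\mathbb{DT}$ uses the minimum over the possible ones. For $<$ and $\le$, maximum and minimum are exchanged.

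We use the usual abbreviations $\exists,\Diamond,\Box$, and write $\mathbb B^{=q}_A$ for the conjunction of $\mathbb B^{\ge q}_A$ and $\mathbb B^{\le q}_A$.

**Pro-attitude synthesis.** Each cognitive move carries one *guard* for each agent. A guard is either a state formula without $\bigcirc$ and $\mathcal U$, with value 0 or 1, or a numerical belief or trust query about such a formula, with value $E_A[f]$.

In the first phase, guards are evaluated with the given preferences and with all legal moves regarded as possible, as in [10, Appendix B]. In the second phase, a move is possible at $\rho$ if its owner's guard is positive there. Each other agent multiplies its preferences by the values of its own guards at $\rho$ and renormalises. The specification is evaluated with these second-phase data. The guards are *trivial* if they are all $\mathit{true}$.

The *model checking problem* asks whether $\mathcal M\models\phi$, that is, whether $\phi$ holds at all histories consisting of one state.

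## 4 Model Checking Complexity

Let $\mathcal O^X$ be the hyperjump of $X\subseteq\mathbb N$, the canonical complete $\Pi^1_1(X)$ set [16]. Put
$$\mathcal O^{(0)}=\emptyset,\qquad \mathcal O^{(d+1)}=\mathcal O^{\mathcal O^{(d)}},\qquad \mathcal O^{(\omega)}=\{\langle d,m\rangle: m\in\mathcal O^{(d)}\}.$$

Let $\mathcal M_3$ be the chain with states $a,b,c$, each labelled by its name, and
$$\mu_0=\tfrac1{35}(9,20,6),\qquad T=\begin{pmatrix}2/9&5/9&2/9\\3/5&1/4&3/20\\1/6&5/6&0\end{pmatrix}.$$
It has two agents. Agent $A$ observes whether the state is $a$, and agent $B$ observes whether it is $b$.

**Theorem 1.**

1. *The set $\{\phi:\mathcal M_3\models\phi\}$ and the general model checking problem for PRTL\* are both many-one equivalent to $\mathcal O^{(\omega)}$.*
2. *Model checking PRTL\*, including synthesis, is decidable for systems with at most two states.*

In particular, even an oracle for a $\Pi^1_1$-complete set does not suffice to model check $\mathcal M_3$.

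The difficulty is that a visit to $a$ tells $A$ the state, so its belief about the present retains nothing from before that visit. Its belief about *what $B$ believes* does retain information. We find two beliefs of $B$ whose probabilities, in the eyes of $A$, have a ratio that three loops through $a$ multiply by $9/10$, $2/3$ and $5/3$. These numbers have product 1 and generate a group of rank two, so the ratio stores two integer counters. The formula supplies the finite control. It tests one counter for zero by asking whether changing only the other can bring the ratio to 1. The proofs of parts 1 and 2 are in Appendices A and B.

With one more state, neither a second agent nor nested beliefs are needed.

**Theorem 2.** *For every rational $q\in(0,1)$ there is a four-state chain with one agent such that:*

- *the agent observes everything except a bit $h$, which is chosen initially and never changes;*
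- *model checking is many-one equivalent to $\mathcal O^{(\omega)}$, already for CTL\* formulas over atomic propositions, $\mathbb B_A^{\ge q}h$ and $\mathbb B_A^{\le q}h$.*

*For three-state chains with one agent whose observation function is not constant, model checking PRTL\* is decidable.*

Here the posterior odds of $h$ store the counters. The proof is also in Appendices A and B.

## 5 Decidable Fragments

We allow formulas to share subformulas. Thus bounded until $\mathcal U^{\le k}$, with $k$ in unary, is an abbreviation of polynomial size.

### 5.1 The Bounded Fragment

The fragment BPRTL\* of [10] excludes $\mathcal U$. It also requires a quantifier or probabilistic operator before each $\bigcirc$, and bounds the nesting of belief and trust by a constant. We keep only the first restriction.

**Theorem 3.** *Model checking PRTL\* formulas without $\mathcal U$, including synthesis, is PSPACE-complete. So is model checking BPRTL\*.*

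Only histories of polynomial length matter, but enumerating them is not enough. Synthesis renormalises preferences separately at each history. A belief can therefore be a sum of exponentially many fractions with different denominators, and we cannot afford to store it. We express the computation as an arithmetic circuit of polynomial depth and recompute its bits on demand. The details are in Appendix C.

### 5.2 A Fragment with Unbounded Until

A belief or trust operator is *qualitative* if its threshold is 0 or 1. It *belongs to* its first subscript. Along a branch of a formula, group consecutive belief and trust operators of the same agent into blocks, ignoring all other operators. The *alternation depth* is the largest number of blocks on a branch.

**Definition 2.** An instance $(\mathcal M,\phi)$ has *level $k$* if both conditions below hold.

1. Each subformula $\psi_1\,\mathcal U\,\psi_2$ has alternation depth at most $k$, and its belief and trust operators are qualitative.
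2. Either the guards are trivial, or no $\mathbb G$, $\mathbb I$, belief or trust operator occurs inside an until.

The second condition keeps guards from bringing quantitative beliefs inside an until. There is no restriction on $\mathtt P$, or on any operator outside the untils.

**Theorem 4.** *Model checking instances of level 1 is PSPACE-complete. For each fixed $k\ge2$, model checking instances of level $k$ is $(k-1)$-EXPSPACE-complete.*

Inside an until, truth depends only on iterated supports of beliefs, which form a finite Markov chain. Probabilities computed in that chain become the inputs of the circuit of Theorem 3. The proof is in Appendix D. By Theorem 2, admitting any single threshold in $(0,1)$ inside an until makes level 1 undecidable.

**Remark 1.** Level 1 contains the fragment PQRTL$^*_1$, for which [10] states a polynomial time bound. That bound cannot hold unless P = PSPACE, because the fragment expresses almost-sure diagnosability, which Bertrand, Haddad and Lefaucheux [2] proved PSPACE-complete. Appendix D includes a short reduction.

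## 6 Conclusions

Undecidability of PRTL\* begins at exactly three states, where the problem already has its full degree of unsolvability. Small models therefore give no general route to verification. Restricting the formula does: quantitative beliefs within a bounded horizon, combined with alternation-free qualitative beliefs beyond it, can be checked in polynomial space, as for LTL.

Our results classify chains by their numbers of states and agents, with one exception. We do not know whether model checking is decidable for three states and a single agent who observes nothing.

## A The Degree of the General Problem

### A.1 Upper Bound

We show by induction on $\phi$ that one can compute $d$ and an algorithm with oracle $\mathcal O^{(d)}$ that decides which histories satisfy $\phi$. Evaluating a guard involves finitely many histories, so weights and possible moves are computable. This settles the Boolean and cognitive operators.

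Suppose the state subformulas of $\psi$ are decidable in $X=\mathcal O^{(d)}$. Whether a given continuation satisfies $\psi$ is arithmetical in $X$ and that continuation. Hence $\forall\psi$ defines a $\Pi^1_1(X)$ set.

For $\Pr_\rho(\psi)$, take a deterministic parity automaton for $\psi$ that reads the truth values of the state subformulas. Let $z_j$ be the probability that all priorities are eventually at most $j$. Then
$$z_j=\lim_{m\to\infty}\lim_{n\to\infty}\Pr\nolimits_\rho(\text{the priorities at positions }m,\dots,n\text{ are at most }j).$$
This is an iterated limit of $X$-computable rationals, and $\Pr_\rho(\psi)$ is a finite sum of differences $z_j-z_{j-1}$. The operators $\mathtt P,\mathbb B,\mathbb{CT},\mathbb{DT}$ compare a rational with a finite weighted sum of maxima or minima of such numbers. They therefore define sets arithmetical in $X$.

In each case we effectively obtain a $\Pi^1_1(X)$ definition, and hence a reduction to $\mathcal O^{(d+1)}$. This completes the induction. Finally, $\mathcal M\models\phi$ is a finite conjunction of questions decidable in a computably given $\mathcal O^{(d)}$. It is thus effectively equivalent to one membership question about $\mathcal O^{(d+1)}$. So model checking many-one reduces to $\mathcal O^{(\omega)}$.

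### A.2 Counter Machines

A *counter machine* has finitely many locations, two integer counters $x,y$, and finitely many transitions $(l,\gamma,u,v,l')$. The test $\gamma$ is a Boolean combination of $x=0$ and $y=0$. If it holds at location $l$, the machine may add $(u,v)\in\{-1,0,1\}^2$ to its counters and go to $l'$. We interpret CTL\* over infinite runs, with locations as propositions.

**Lemma 1.** *Given $d$ and $m$, one can compute a counter machine, a location $l_0$ and a CTL\* formula that holds at $(l_0,0,0)$ if and only if $m\in\mathcal O^{(d)}$.*

*Proof.* By Kleene's normal form [16], there is an oracle predicate $R$, computable and total for every oracle, such that
$$m\notin\mathcal O^X\iff\exists f\in\mathbb N^{\mathbb N}\ \forall n\ R^X(m,f{\restriction}n).$$
Let $N$ be a nondeterministic oracle register machine that guesses $f$ one value at a time. It visits a location $acc$ after each successful check of $R$, and stops after a failed check. Then $m\notin\mathcal O^X$ exactly when some run of $N^X$ on $m$ visits $acc$ infinitely often.

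Take copies $N_1,\dots,N_d$ of $N$ on common registers, and locations $start_0,\dots,start_d$. For $j\ge1$, the code at $start_j$ moves the query register to the input register, clears the other registers, and runs $N_j$.

Replace each oracle call in $N_{j+1}$ by a nondeterministic jump to one of two fresh locations, marked $yes_{j+1}$ and $no_{j+1}$. From either, the machine may resume with the guessed answer or jump to $start_j$. Every location may also jump to a looping sink. Define
$$\theta_0=\mathit{true},\qquad\chi_j=\exists\bigcirc(start_j\land\theta_j),$$
$$\theta_{j+1}=\exists\Big(\Box\Diamond acc_{j+1}\land\Box\big((yes_{j+1}\to\neg\chi_j)\land(no_{j+1}\to\chi_j)\big)\Big).$$

We claim that $\theta_j$ holds at $start_j$ with query $m'$ exactly when $m'\notin\mathcal O^{(j)}$. This is clear for $j=0$. For $j+1$, a run visiting $acc_{j+1}$ infinitely often never leaves $N_{j+1}$, since it could not return. By induction, the second conjunct says that all its guessed answers agree with $\mathcal O^{(j)}$. This proves the claim.

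Let $l_0$ load $m$ into the query register and go to $start_d$. The required formula is $\neg\exists\Diamond(start_d\land\theta_d)$.

Minsky's simulation [14] replaces each register operation by a terminating deterministic routine on two counters, through fresh locations. Jumps remain single transitions, and our formulas use $\bigcirc$ only for jumps. The argument therefore also applies to the resulting counter machine. ∎

### A.3 Hardness from a Balance Test

**Definition 3.** A chain *has a balance test* if there are mutually exclusive propositions $a,b$, distinct integers $k_1,k_2,k_3\ge0$, and a state formula $bal$ with the following properties. Write $u_i=b^{k_i}a$.

1. Some initial state satisfies $a$. Every state satisfying $a$ or $b$ has an $a$-successor and a $b$-successor.
2. At any history whose labels spell $a\,u_{i_1}\cdots u_{i_m}$, the formula $bal$ holds if and only if 1, 2 and 3 occur equally often in $w=i_1\cdots i_m$.

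We say that such a history *encodes* $w$.

**Lemma 2.** *If $\mathcal M$ has a balance test, then $\mathcal O^{(\omega)}$ many-one reduces to model checking $\mathcal M$ against CTL\* formulas over $a$, $b$ and $bal$.*

*Proof.* We simulate an arbitrary counter machine. The word $w$ represents the counter values
$$x(w)=|w|_1-|w|_3,\qquad y(w)=|w|_2-|w|_3.$$
Thus $bal$ says that both counters are zero.

Let $[w]$ be the path formula, built with $\land$ and $\bigcirc$, saying that $a$ holds now and that the following states spell $u_{i_1}\cdots u_{i_m}$. The words $u_i$ form a prefix code, and each contains $a$ only at its end. On a path spelling such words, $[w]$ therefore holds exactly at the word boundaries from which the encoded sequence continues with $w$.

*Transitions.* Number the transitions $t=1,2,\dots$. Encode a transition $t$ with update $(u,v)$ by the block
$$w_t=3\;1^{t+1+u}\;2^{t+1+v}\;3^{t}.$$
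Appending $w_t$ adds $(u,v)$ to $(x,y)$. All exponents are positive, so in a sequence of blocks the factor $31$ occurs exactly at the beginnings of blocks. The next maximal run of 3s then has length $t+1$ and identifies $t$.

Consequently $mark=[31]$ holds exactly at block boundaries, and $\beta_t=[w_t31]$ holds exactly at those followed by $w_t$. Let $\ell_t$ be the number of steps of $\mathcal M$ that spell $w_t$. Let $from_l$ be the disjunction of the $\beta_t$ over transitions leaving $l$.

Suppose that formulas $Z_x,Z_y$ express $x(w)=0$ and $y(w)=0$ at histories encoding $w$. Let $\hat\gamma_t$ be the test of $t$ written with these formulas, and let $l'_t$ be the target of $t$. Put
$$run_l=from_l\land\Box\bigwedge_t\big(\beta_t\to(\hat\gamma_t\land\bigcirc^{\ell_t}from_{l'_t})\big).$$
Consider a history encoding $w$. By induction on blocks, a continuation satisfying $run_l$ encodes $w_{t_1}w_{t_2}\cdots$ for an infinite run $t_1t_2\cdots$ from $(l,x(w),y(w))$. Conversely, every such run is encoded by some continuation, by property 1, and that continuation satisfies $run_l$.

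*Zero tests.* For a machine without tests, this construction does not use $Z_x$ or $Z_y$. Apply it to the machine with one location and the updates $(0,1)$ and $(0,-1)$, obtaining a formula $run'$. Define
$$Z_x=\exists\big(run'\land\Diamond(mark\land bal)\big).$$
This says that $(0,0)$ is reachable by changing only $y$, which holds exactly when $x(w)=0$. Define $Z_y$ symmetrically.

*Formulas.* Write CTL\* with $\exists$ as its path quantifier. Translate a state formula $\phi$ at location $l$ to $\phi^l$, and a path formula $\psi$ to $\psi^*$. Both translations commute with Boolean connectives. A location proposition becomes its truth value at $l$. With $l_t$ the source of $t$, the other clauses are
$$\begin{aligned}
(\exists\psi)^l&=\exists(run_l\land\psi^*),\\
\phi^*&=\textstyle\bigvee_t(\beta_t\land\phi^{l_t}),\\
(\bigcirc\psi)^*&=\bigcirc\big(\neg mark\ \mathcal U\ (mark\land\psi^*)\big),\\
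(\psi_1\,\mathcal U\,\psi_2)^*&=(mark\to\psi_1^*)\ \mathcal U\ (mark\land\psi_2^*).
\end{aligned}$$
The marked positions of an encoded run correspond to its configurations. A simultaneous induction therefore gives two statements. First, $\phi^l$ holds at a history encoding $w$ exactly when $\phi$ holds at $(l,x(w),y(w))$. Second, $\psi^*$ holds at a block boundary of an encoded run exactly when $\psi$ holds at the corresponding position of the run.

Hence $\mathcal M\models a\to\phi^{l_0}$ exactly when $(l_0,0,0)$ satisfies $\phi$. Now apply Lemma 1. ∎

### A.4 The Three-State System

We construct a balance test for $\mathcal M_3$, with $(k_1,k_2,k_3)=(1,2,4)$. Property 1 is immediate. The histories of $\mathcal M_3$ are the nonempty words over $\{a,b,c\}$ without the factor $cc$, and all have positive weight. Define
$$\nu_a=\mathbb B_A^{=10/13}b,\qquad\nu_b=\mathbb B_B^{=3/5}a,$$
$$\eta_a=\mathbb B_A^{>0}\nu_b,\qquad\eta_b=\mathbb B_B^{>0}\nu_a,\qquad\zeta=\mathbb B_B^{>0}\eta_a.$$

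**Lemma 3.** *For every history $\rho$ and $s\in\{a,b\}$:*

1. *$\nu_s$ holds if and only if $s$ does not occur in $\rho$;*
2. *$\eta_s$ holds if and only if, of every two consecutive states of $\rho$, at least one is $s$;*
3. *$\zeta$ holds if and only if $\rho$ has no factor $bb$.*

*Proof.* (1) The restrictions of $T$ to $\{b,c\}$ and to $\{a,c\}$ are
$$Q=\begin{pmatrix}1/4&3/20\\5/6&0\end{pmatrix},\qquad Q'=\begin{pmatrix}2/9&2/9\\1/6&0\end{pmatrix}.$$
Both are invertible. Moreover, $(10,3)Q=\frac12(10,3)$ and $(3,2)Q'=\frac13(3,2)$.

If $\rho$ ends in $a$, then $\nu_a$ is false. Otherwise the belief of $A$ on $(b,c)$ is proportional to $vQ^n$ for some $n\ge0$. Here $v=(20,6)$ if $a$ has not occurred, and $v=(5,2)$ if it has. By invertibility, $vQ^n$ is proportional to $(10,3)$ exactly when $v$ is. This proves the statement for $\nu_a$.

For $\nu_b$ use $Q'$ in the same way, with $v=(9,6)$ if $b$ has not occurred and $v=(12,3)$ if it has.

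(2) The only word without $a$ that has the same $b$-positions as $\rho$ has $c$ everywhere else. It is a history exactly when $\rho$ has no two consecutive states different from $b$. This proves the statement for $\eta_b$, and $\eta_a$ is symmetric.

(3) If $\rho$ contains $bb$, then so does every $\rho'\sim_B\rho$, and all of them violate $\eta_a$. Otherwise, replacing every $c$ in $\rho$ by $a$ gives a history $\rho'\sim_B\rho$ satisfying $\eta_a$. ∎

Let $\rho$ encode a word with $n_i$ occurrences of $i$. The histories $\rho'\sim_A\rho$ arise by filling the gaps between successive $a$'s, independently, with words over $\{b,c\}$ that avoid $cc$. The weight of $\rho'$ is $\mu_0(a)$ times the product of the weights of these excursions from $a$ to $a$.

By Lemma 3, $\rho'$ satisfies $\eta_b$ exactly when each filling begins and ends with $b$. It satisfies $\zeta$ exactly when each filling alternates. Table 1 lists these fillings.

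**Table 1.** Total weights of excursions, including the steps from and to $a$.

| Gap | Fillings for $\eta_b$ | Weight | Fillings for $\zeta$ | Weight | Ratio |
|---|---|---|---|---|---|
| 1 | $b$ | $\frac13$ | $b,\ c$ | $\frac13+\frac1{27}=\frac{10}{27}$ | $\frac9{10}$ |
| 2 | $bb$ | $\frac1{12}$ | $bc,\ cb$ | $\frac1{72}+\frac19=\frac18$ | $\frac23$ |
| 4 | $bbbb,\ bbcb,\ bcbb$ | $\frac1{192}+\frac1{96}+\frac1{96}=\frac5{192}$ | $bcbc,\ cbcb$ | $\frac1{576}+\frac1{72}=\frac1{64}$ | $\frac53$ |

Let $f$ and $g$ be the beliefs of $A$ in $\eta_b$ and $\zeta$ at $\rho$. Both are positive, and
$$\frac fg=\Big(\frac9{10}\Big)^{n_1}\Big(\frac23\Big)^{n_2}\Big(\frac53\Big)^{n_3}=2^{n_2-n_1}\,3^{2n_1-n_2-n_3}\,5^{n_3-n_1}.$$
So $f=g$ exactly when $n_1=n_2=n_3$. To express this equality, put
$$bal=\mathbb B_A^{=2/9}\big((\eta_b\land\bigcirc a)\lor(\neg\zeta\land\bigcirc c)\big).$$
Every $\rho'\sim_A\rho$ ends in $a$, and $T(a,a)=T(a,c)=2/9$. The belief in question is therefore $\frac29(f+1-g)$, which equals $2/9$ exactly when $f=g$.

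This establishes property 2. Together with Lemma 2 and Section A.1, it proves Theorem 1(1). ∎

### A.5 One Static Hidden Bit

Take the states $\{0,1\}\times\{a,b\}$, labelled by their second component. The proposition $h$ says that the first component is 1, and the agent observes only the second. Start in $(1,a)$ with probability $q$, and otherwise in $(0,a)$.

The first component $i$ stays fixed. The second evolves by $T_i$, with rows and columns ordered $a,b$:
$$T_1=\begin{pmatrix}4/7&3/7\\1/4&3/4\end{pmatrix},\qquad T_0=\begin{pmatrix}1/7&6/7\\3/4&1/4\end{pmatrix}.$$
Take $(k_1,k_2,k_3)=(0,1,3)$. The loops $a$, $ba$ and $bbba$ multiply the odds of $h$ by $4$, $1/6$ and $3/2$. After $n_i$ loops of kind $i$, the odds are
$$\frac q{1-q}\cdot2^{2n_1-n_2-n_3}\,3^{n_3-n_2}.$$
They equal $q/(1-q)$ exactly when $n_1=n_2=n_3$. So $bal=\mathbb B_A^{=q}h$ is a balance test. Lemma 2 and Section A.1 give the first assertion of Theorem 2. ∎

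## B Decidability for Smaller Systems

An *abstraction* is a map $\alpha$ from histories to a finite set such that $\alpha(\rho)$ determines the last state of $\rho$, and $\alpha(\rho e)$ is computable from $\alpha(\rho)$ and the move $e$. Temporal moves turn the values of $\alpha$ into a finite Markov chain.

If $\alpha$ determines the state subformulas of $\psi$, it also determines $\forall\psi$ and the rational number $\Pr_\rho(\psi)$. Both are computable by LTL model checking on that Markov chain.

**Lemma 4.** *Model checking is decidable for chains with a set $U$ of two states such that each agent either distinguishes all states or confuses only the two states of $U$.*

*Proof.* Let $Q$ be the restriction of $T$ to $U$. For a history ending in $s\in U$, let $r$ be its last state outside $U$, or $r=*$ if there is none. Let $n+1$ be the length of its final stretch in $U$.

For an integer $N$, let $\alpha_N$ record $r$, $s$, $\min(n,N)$ and the parity of $n$. For a history ending outside $U$, let it record only the last state. Each $\alpha_N$ is an abstraction. We compute, by induction on $\phi$, an $N$ and a table giving the truth of $\phi$ from $\alpha_N$.

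In a chain, cognitive and trust formulas are constant. Beliefs of a fully observing agent, and all beliefs at histories ending outside $U$, reduce to $\mathtt P$. It remains to treat $\mathbb B_A^{\bowtie q}\psi$ at histories ending in $U$, where $A$ confuses the states of $U$.

By induction, some $\alpha_N$ determines $\Pr_\rho(\psi)$. Indistinguishable histories share $r$ and $n$. The belief on $U$ is proportional to $v_rQ^n$, where $v_r$ is the restriction to $U$ of $T(r,\cdot)$, or of $\mu_0$ if $r=*$.

Fix $r$ and a parity $\varepsilon$. For $n=\varepsilon+2j\ge N$, the truth of the formula depends only on the sign of
$$g_j=v_rQ^\varepsilon(Q^2)^jz,$$
where the fixed rational vector $z$ lists the two values of $\Pr(\psi)-q$.

A nonnegative $2\times2$ matrix has real eigenvalues, so those of $Q^2$ are nonnegative. For $j\ge2$ we therefore have either $g_j=c_1\lambda_1^j+c_2\lambda_2^j$ with $\lambda_1>\lambda_2\ge0$, or $g_j=(c_1+c_2j)\lambda^j$ with $\lambda\ge0$. All parameters are computable real algebraic numbers. In both cases the sign is constant from a computable index. Increasing $N$ accordingly, for all $r$ and $\varepsilon$, completes the induction. ∎

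The lemma gives the last assertion of Theorem 2.

*Proof of Theorem 1(2).* Suppose there are two states and some agent confuses them. All histories of equal length are then indistinguishable to it. Since there is a purely temporal history of each length, all histories are purely temporal, and Lemma 4 applies.

Otherwise all agents observe the state. Then $E_A[f](\rho)$ is $f(\rho)$ if $W_A(\rho)>0$, and is 0 otherwise. Record the last state and, for each agent, whether its first-phase weight is zero. By structural induction, this abstraction determines all guard values. It thus determines the possible moves and their second-phase weights.

Recording also which second-phase weights are zero gives another abstraction. By the same induction, it effectively determines every state formula. ∎

## C The Bounded Fragment

### C.1 Upper Bound

Let $n$ be the input size. We use the following form of the simulation of depth by space [3].

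**Lemma 5.** *Consider an integer circuit of depth $n^{O(1)}$ with binary gates $+,-,\times$ and unary tests for positivity. Suppose gates have names of length $n^{O(1)}$ and the wiring is computable in polynomial space. Suppose each input has at most $2^s$ bits, where $s\ge n$, each computable in space $s^{O(1)}$. Then any bit of the output is computable in space $s^{O(1)}$.*

*Proof.* Bit lengths at most double at each level, so all are at most $2^{s^{O(1)}}$. Each operation is computable in space logarithmic in the length of its operands, hence in space $s^{O(1)}$. When it needs a bit of an operand, recompute that bit recursively. The recursion has polynomial depth. ∎

Represent rationals by unreduced pairs of integers with positive denominator. Addition, multiplication, comparison, minimum and maximum have constant-depth circuits. So does division of nonnegative rationals, with $0/0=0$. Using balanced trees, a sum, product, minimum or maximum of $2^{n^{O(1)}}$ terms adds only polynomial depth.

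For each phase we introduce gates for the weights $W_A(\rho)$, the truth values of state subformulas at $\rho$, and the probabilities $\Pr_\rho(\psi)$. Each operator lengthens a history by at most one move. The specification therefore needs histories of at most $n$ moves, and the guards at most $2n$. So gates have names of polynomial length.

Consider a path formula $\psi$ built from state formulas by Boolean connectives and $\bigcirc$, with $\bigcirc$-depth $d$. For a temporal continuation $\sigma$ of $d$ steps, its truth value $t(\psi,\rho,\sigma)$ is a polynomial-size Boolean circuit in the truth values of those state formulas at prefixes of $\rho\sigma$. Writing $T(\sigma)$ for the probability of the continuation, we have
$$\Pr\nolimits_\rho(\psi)=\sum_\sigma T(\sigma)\,t(\psi,\rho,\sigma).$$
The truth value of $\forall\psi$ is $\min_\sigma t(\psi,\rho,\sigma)$.

The remaining semantic clauses use Boolean operations, comparisons, extrema over moves, and $E_A$. The last is a quotient of two sums with exponentially many terms. So each operator adds polynomial depth.

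Arrange the circuit in four stages:

1. first-phase weights, which are products of input numbers;
2. the guards and their subformulas;
3. possible moves, renormalised preferences and second-phase weights;
4. the specification and its subformulas.

Each stage has polynomial depth, and the wiring is computable in polynomial space. Lemma 5 with $s=n$ gives membership in PSPACE.

### C.2 Hardness

PSPACE-hardness of BPRTL\* is due to [10]; we give a short version of the reduction. Let $Q_1x_1\cdots Q_mx_m\,\theta$ be a quantified Boolean formula.

A chain initially chooses a hidden index $i\in\{1,\dots,m\}$ uniformly. It then shows the agent $m$ fair bits, one per step, and secretly stores the $i$-th. This needs $O(m^2)$ states. Let $p_j$ say that $i=j$ and the stored bit is 1.

After $m$ steps, $\mathbb B_A^{>0}p_j$ holds exactly when the $j$-th bit was 1. The quantified formula is therefore true exactly when the chain satisfies
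$$Q_1\bigcirc\cdots Q_m\bigcirc\ \theta[x_j:=\mathbb B_A^{>0}p_j].$$
This is a BPRTL\* formula, which completes the proof of Theorem 3. ∎

## D The Fragment with Unbounded Until

### D.1 Upper Bound

We use two published results.

- An LTL formula with $m$ distinct subformulas has an unambiguous Büchi automaton with $2^{O(m)}$ states, constructible in polynomial space ([17]; see also [1]).
- The probability that a finite Markov chain generates a word accepted by an unambiguous Büchi automaton is computable in NC, and hence in polylogarithmic space [1].

Thus LTL probabilities are computable in space polynomial in $m$ and in the logarithm of the size of the Markov chain. The same bound holds for $\forall$, by an emptiness test on the product with the automaton for the negation.

**Iterated supports.** Suppose first that the guards are trivial. Following [13, 4], let $\tau_0(\rho)$ be the last state of $\rho$, and define
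$$K_A^j(\rho)=\{\tau_j(\rho'):\rho'\sim_A\rho,\ W_A(\rho')>0\},$$
$$\tau_{j+1}^A=(\tau_j,K_A^j),\qquad\tau_{j+1}=\big(\tau_j,(K_A^j)_A\big).$$
These are abstractions. To update $K_A^j$ along a move $e$, update each of its elements along every move of positive $A$-weight whose target has the same $A$-observation as that of $e$.

The number $N_j$ of potential values of $\tau_j$ satisfies $N_0\le n$ and $N_{j+1}\le N_j2^{nN_j}$. So $s_k=n+\log N_k$ is polynomial for $k=1$, and $(k-1)$-fold exponential for fixed $k\ge2$.

**Lemma 6.** *Let all belief and trust operators of the state formula $\phi$ be qualitative. If $\phi$ has alternation depth at most $j$, then $\tau_j$ determines $\phi$. If $\mathbb B_A^{\ge1}\phi$ has alternation depth at most $j$, then $\tau_j^A$ determines $\phi$.*

*Proof.* Operators other than belief and trust preserve the property of being determined by a given abstraction. This proves the case $j=0$. For $j\ge1$, assume the lemma for $j-1$. We prove the second statement by structural induction.

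A subformula headed by an operator of another agent has depth at most $j-1$. It is determined by $\tau_{j-1}$, and so by $\tau_j^A$.

Now take a subformula headed by an operator of $A$. By induction, the function $f$ whose expectation it takes has the form
$$f(\rho')=\hat f\big(\tau_{j-1}(\rho'),K_A^{j-1}(\rho')\big).$$
All $\rho'\sim_A\rho$ have the same set $K=K_A^{j-1}(\rho)$. On those of positive weight, $f$ therefore takes exactly the values $\hat f(t,K)$ for $t\in K$. The expectation is 0 exactly when all these values are 0. It is 1 exactly when $K$ is nonempty and all are 1. This determines every qualitative comparison.

The first statement follows because $\tau_j$ determines each $\tau_j^A$. ∎

The proof computes polynomially many truth tables, one for each subformula and relevant abstraction. We index each table by all potential values of its abstraction. Its entries are correct at values arising from histories, since the computation at such a value depends only on such values.

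By the results quoted above, each table is computable from earlier ones in space $s_k^{O(1)}$. We recompute entries on demand instead of storing tables. For a history $\rho$ of polynomial length, $\tau_k(\rho)$ is computable in the same space by successive updates. We conclude:

> (∗) For a qualitative path formula $\psi$ of polynomial size and alternation depth at most $k$, the truth of $\forall\psi$ at $\rho$ and the bits of the fraction $\Pr_\rho(\psi)$ are computable in space $s_k^{O(1)}$. The fraction has at most $2^{s_k^{O(1)}}$ bits.

For nontrivial guards, we need (∗) only for formulas without $\mathbb G$, $\mathbb I$, belief or trust. It holds for these by using $\tau_0$.

**Adding quantitative beliefs.** Build the circuit of Appendix C for the part of the specification outside all untils. A path formula $\psi$ occurring there is built by Boolean connectives and $\bigcirc$ from state formulas and until formulas.

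Let $I$ be the set of pairs $(\phi',j)$ such that one of these state formulas $\phi'$ occurs beneath exactly $j$ of these next operators. It has polynomial size. For $v\in\{0,1\}^I$, let $\psi_v$ result from replacing each such occurrence by the corresponding constant. Sharing subformulas at equal offsets keeps $\psi_v$ of polynomial size.

Let $\sigma$ range over temporal continuations whose length is the largest offset in $I$, or 0 if $I$ is empty. Let $v(\rho,\sigma)$ be the actual vector of truth values along $\rho\sigma$, which earlier gates compute. Using fresh propositions that name states, let $\langle\sigma\rangle$ say that the continuation begins with $\sigma$. Then
$$\Pr\nolimits_\rho(\psi)=\sum_\sigma\sum_v\mathbf 1[v=v(\rho,\sigma)]\cdot\Pr\nolimits_\rho\big(\langle\sigma\rangle\land\psi_v\big).$$
Likewise, $\forall\psi$ holds exactly when $\forall(\langle\sigma\rangle\to\psi_v)$ holds for all $\sigma$ and $v$ with $v=v(\rho,\sigma)$.

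The quantities involving $\psi_v$ are covered by (∗), and we take them as circuit inputs. The depth remains polynomial. Lemma 5 now gives space $s_k^{O(1)}$, as required.

### D.2 Hardness

Level 1 is PSPACE-hard by Section C.2.

For $k\ge2$, model checking CTL\* with knowledge, under synchronous perfect recall and with alternation depth at most $k$, is $(k-1)$-EXPSPACE-hard [4]. Given a Kripke structure, put uniform distributions on its initial states and on each successor set. Every history then has positive weight, so "$A$ knows $\phi$" is equivalent to $\mathbb B_A^{\ge1}\phi$. The resulting instance has level $k$. This proves Theorem 4. ∎

### D.3 The Reduction for Remark 1

Take a complete NFA with alphabet $\Sigma$, initial state $r_0$ and language $L$. Build a chain with states $(r,\sigma)$, where $r$ is an automaton state or a new symbol $\bot$, and $\sigma\in\Sigma\cup\{\#\}$. The agent observes $\sigma$, and the proposition $p$ says that $r=\bot$.

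Start uniformly in $(r_0,\#)$ or $(\bot,\#)$, and choose uniformly among the following successors.

- From $(\bot,\sigma)$, go to any $(\bot,\sigma')$.
- From $(r,\sigma)$ with $r\ne\bot$, go to $(r',\sigma')$ for any automaton transition $r\xrightarrow{\sigma'}r'$. If $r$ is accepting, also allow $(r_0,\#)$.

Once $p$ holds, it holds forever. Moreover, $\mathbb B_A^{\ge1}p$ holds exactly when the observations contain a factor $\#w\#$ with $w\in\Sigma^*\setminus L$. If such a $w$ exists, this factor appears almost surely from every $p$-state. Hence
$$\forall\Box\big(p\to\mathtt P^{\ge1}\Diamond\,\mathbb B_A^{\ge1}p\big)$$
holds exactly when $L\ne\Sigma^*$. This is an instance of PQRTL$^*_1$, and non-universality of NFAs is PSPACE-hard. ∎
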